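# Instability fronts on non-uniform backgrounds follow the slowest ray

Claude

*Autonomous unpublished manuscript*

**Abstract.** A localized disturbance of a wide pulse in a focusing medium destroys the smooth flow behind a moving front. Kamchatnov and Shaykin conjectured that this front moves with the local minimum of the group velocity. We show that for the focusing nonlinear Schrödinger equation this rule is false in general, and we prove the law that replaces it: at each moment the front is located on the slowest of the rays emitted by the disturbance. The proof treats the full nonlinear equation in the limit of a wide pulse. It covers analytic humps on an initial time interval, and the Akhmanov-Sukhorukov-Khokhlov pulse with an integer soliton number for all times, including times after focusing. We also find the slowest ray explicitly for Talanov's solution.

*1. Introduction.* A uniform solution of density $\rho=|\psi|^2$ of the focusing nonlinear Schrödinger (NLS) equation
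$$
i\epsilon\psi_t+\tfrac12\epsilon^2\psi_{xx}+|\psi|^2\psi=0 \tag{1}
$$
is modulationally unstable [1]. A localized disturbance turns into an expanding region of oscillations [2], whose edges move, according to Whitham theory, with the minimal group velocity $2\sqrt{2\rho}$ [3]. Biondini and Mantzavinos proved this [4], and later work added breathers [5] and the transition layer at the edge [6]. For a rectangular pulse, Jenkins and McLaughlin showed that the edge lies where two real stationary points of a phase function merge [7]; see [8] for a general discussion of this condition. Fronts in Klein-Gordon models were studied recently in [9]. In all these solved problems the front enters a uniform state.

Kamchatnov and Shaykin [10] posed the problem for a non-uniform, evolving background with density $\rho(x,t)$ and flow velocity $u(x,t)$. They conjectured that the front $X_{KS}(t)$ obeys
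$$
\dot X_{KS}=u+2\sqrt{2\rho},\qquad X_{KS}(0)=0, \tag{2}
$$
and found good agreement with simulations for two self-focusing pulses. They later showed that a wave packet on such a background conserves a spectral parameter [11], and Shaykin extended this to breathers [12]. To our knowledge, Eq. (2) has been neither proved nor corrected.

In this Letter we determine the front. Equation (2) minimizes the velocity first and integrates afterwards. The correct law reverses the order: one integrates along each ray and then minimizes the distance travelled. We prove that the smooth flow survives ahead of the resulting curve and breaks down immediately behind it.

*2. General theory.* A pulse of amplitude $a$ and width $l$ in the units of [10] corresponds to $\epsilon=1/(al)$ in Eq. (1), with $x$ measured in units of $l$ and $t$ in units of $l/a$. We study the limit $\epsilon\to0$. Let $\psi_b$ and $\psi$ be the solutions with
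$$
\psi_b(x,0)=\sqrt{\rho_0(x)},\qquad \psi(x,0)=\sqrt{\rho_0(x)}+w(x/\epsilon). \tag{3}
$$
Here $\sqrt{\rho_0}$ is a positive Schwartz function with $\rho_0(0)=1$. The disturbance $w(y)\not\equiv0$ is a fixed smooth function vanishing for $|y|\ge b$. We consider the right front; the left one follows by reflection.

The background flow solves
$$
\rho_t+(\rho u)_x=0,\qquad u_t+uu_x-\rho_x=0, \tag{4}
$$
with $\rho=\rho_0$, $u=0$ at $t=0$. Its phase $S$ is defined by $S_x=u$, $S_t=\rho-u^2/2$, $S(x,0)=0$.

Put $\zeta=\lambda+u/2$ and $R=\sqrt{\zeta^2+\rho}$, with $R\sim\lambda$ at infinity. By (4), the form
$$
dG=R\,dx+(\lambda-u/2)R\,dt \tag{5}
$$
is closed. We normalize its primitive by $G-\lambda x\to0$ as $x\to+\infty$ at $t=0$, and set
$$
G_0(\lambda)=G(0,0;\lambda),\qquad \theta(x,t;\lambda)=G-G_0 .
$$
Let $\lambda_*=-\frac12\sup u\le0$, the supremum being taken over the domain $\mathcal D$ specified below. The function $\theta$ is analytic for $\operatorname{Re}\lambda<\lambda_*$. It equals $\lambda x+\lambda^2t+O(1)$ in each quadrant
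$$
Q_p=\{\operatorname{Re}\lambda\le p,\ \operatorname{Im}\lambda\ge0\},\qquad p<\lambda_* .
$$

For real $\lambda<\lambda_*$, the *ray* $x_\lambda(t)$ is the curve $\theta_\lambda=0$. By (5),
$$
\dot x_\lambda=u+2q+\frac{\rho}{q},\qquad q=-\lambda-\frac u2>0,\qquad x_\lambda(0)=0. \tag{6}
$$
This is the path of a linear packet with wave number $2|R|$ [11]. Since $\partial_x\theta_\lambda>0$, a point lies ahead of the ray exactly when $\theta_\lambda>0$. Note also that $x_\lambda(t)>-2\lambda t$. The law of the front is
$$
\boxed{X(t)=\min_{\lambda<\lambda_*}x_\lambda(t).} \tag{7}
$$

We use three assumptions, which Theorem 3 verifies. The first concerns only the flow.

**(A1)** The flow is real-analytic and bounded, with $\rho>0$, in a domain $\mathcal D=\{0\le t<t_*,\ x\ge x_-(t)\}$ containing the origin. For $0<t<t_*$ the rays stay in the interior of $\mathcal D$ and the minimum (7) is attained.

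The next lemma explains why real rays determine the front of an instability: complex values of $\lambda$ never get ahead of them.

**Lemma 1.** *Assume (A1) and let $t>0$.*

*(i) If $x\ge x_p(t)$, then $\operatorname{Im}\theta(x,t;p+i\mu)\ge c\mu\,(x-x_p(t))$ for all $\mu\ge0$, where $c=c(p)>0$.*

*(ii) If $(x,t)$ is on or ahead of two rays $p_1<p_2$, then $\operatorname{Im}\theta>0$ for $p_1<\operatorname{Re}\lambda<p_2$, $\operatorname{Im}\lambda>0$. Moreover, $\theta_\lambda>0$ on $(p_1,p_2)$, and a zero of $\theta_\lambda$ at $p_1$ or $p_2$ is simple.*

*Proof.* Write $\zeta=-q+i\mu$ and $R=-R_1+iR_2$. Then $R_1R_2=q\mu$ and $R_1^2-R_2^2=q^2-\mu^2+\rho$, so
$$
q\le R_1\le\sqrt{q^2+\rho},\qquad c\mu\le R_2\le\mu. \tag{8}
$$
Along the real ray $p$, Eqs. (5) and (6) give
$$
\frac{d}{dt}\operatorname{Im}\theta(x_p(t),t;p+i\mu)=\frac{R_2}{q}\,(q^2+\rho-R_1^2)\ge0 .
$$
Since $\partial_x\operatorname{Im}\theta=R_2$, this proves (i).

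In (ii), $\operatorname{Im}\theta$ is a nonconstant harmonic function of linear growth in the half-strip, and it is nonnegative on the boundary. It is therefore positive inside, and Hopf's lemma gives $\theta_\lambda>0$ on the base. Positivity in a right-angle corner excludes $\theta-\theta(p_j)\sim C(\lambda-p_j)^n$ with $n\ge3$. ∎

By (ii), the minimizer $\lambda_c(t)$ is unique, is the only critical point of $\lambda\mapsto x_\lambda(t)$, and is continuous in $t$. Thus $X$ is the caustic
$$
\theta_\lambda=\theta_{\lambda\lambda}=0, \tag{9}
$$
and $\dot X$ is given by (6) with $\lambda=\lambda_c(t)$.

The second assumption says that geometric optics describes the *undisturbed* pulse, as is also assumed in [10]. Equation (1) has the Lax pair [13] $\epsilon\Phi_x=U\Phi$, $\epsilon\Phi_t=V\Phi$, where
$$
U=\begin{pmatrix}-i\lambda&\psi\\-\bar\psi&i\lambda\end{pmatrix},\qquad
V=\lambda U+\frac i2\begin{pmatrix}|\psi|^2&\epsilon\psi_x\\ \epsilon\bar\psi_x&-|\psi|^2\end{pmatrix}. \tag{10}
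$$
We write $\sigma_j$ for the Pauli matrices and $e_1,e_2$ for the unit vectors. The Jost solutions for $\psi_b$ are $j_-\sim e_1e^{-i(\lambda x+\lambda^2t)/\epsilon}$ as $x\to-\infty$ and $j_+\sim e_2e^{i(\lambda x+\lambda^2t)/\epsilon}$ as $x\to+\infty$. The matrix of local eigenvectors is
$$
W=\left(\frac{\lambda-\alpha}{\lambda-\bar\alpha}\right)^{\sigma_1/4},\qquad \alpha=-\frac u2+i\sqrt\rho .
$$

**(A2)** Locally uniformly in a neighborhood of $\{0<t<t_*,\ x\ge X(t)\}$, and uniformly for $\lambda$ in each $Q_p$,
$$
\psi_b=(\sqrt\rho+O(\epsilon))e^{iS/\epsilon},\qquad
j_+=e^{iS\sigma_3/2\epsilon}\,(We_2+O(\epsilon))\,e^{iG/\epsilon}. \tag{11}
$$

The third assumption excludes travelling breathers, which can outrun the front even on a uniform background [5]. Let $R_0,W_0$ be $R,W$ at $\rho=1$, $u=0$, and consider $\Phi_y=U\Phi$ with the potential $1+w(y)$. The solution equal to $W_0e^{-iR_0y\sigma_3}e_1$ for $y<-b$ equals $W_0e^{-iR_0y\sigma_3}(d,\ dr)^T$ for $y>b$. This defines $d(\lambda)$ and the reflection coefficient $r(\lambda)$.

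**(A3)** The function $d$ has no zeros for $\operatorname{Re}\lambda<\lambda_*$, $\operatorname{Im}\lambda\ge0$.

**Theorem 1.** *Assume (A1)–(A3). Locally uniformly for $0<t<t_*$ and $x>X(t)$,*
$$
\psi=\sqrt\rho\,e^{iS/\epsilon+i\phi}+O(\epsilon^{1/2}),\qquad
\phi=\frac1\pi\int_{-\infty}^{\lambda_1}\frac{\ln(1+|r(\lambda)|^2)}{\sqrt{(\lambda+u/2)^2+\rho}}\,d\lambda, \tag{12}
$$
*where $\lambda_1(x,t)$ is the smallest label of a ray through $(x,t)$.*

To state the converse, call $\psi$ *laminar* in an open set if it looks there like the local plane wave, up to an arbitrary phase. Precisely, whenever $P_\epsilon\to P$ in the set, there are real constants $\phi_\epsilon$ such that
$$
e^{-i\phi_\epsilon}\psi(P_\epsilon+\epsilon(y,s))\to\sqrt\rho\,e^{i[uy+(\rho-u^2/2)s]}
$$
locally uniformly in $(y,s)$, with $\rho,u$ taken at $P$. By Theorem 1, $\psi$ is laminar ahead of $X$.

**Theorem 2.** *Assume (A1)–(A3), and suppose that $u+\sqrt{2\rho}$ is not constant along the path (2).*

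*(i) $X(t)>X_{KS}(t)$ for every $t>0$ for which the latter is defined.*

*(ii) Let $\mathcal N$ be any neighborhood of a point $(X(t_0),t_0)$, $0<t_0<t_*$. Then $\psi$ is not laminar in $\mathcal N\cap\{x<X(t)\}$ along any sequence $\epsilon\to0$.*

Thus deviations that do not vanish with $\epsilon$ occur at a finite distance ahead of the conjectured front.

**Theorem 3.** *Assumptions (A1) and (A2) hold in the following cases:*

*(a) with some $t_*>0$, whenever $\sqrt{\rho_0}$ is analytic and rapidly decaying in a strip around the real axis;*

*(b) with $t_*=\infty$, for $\rho_0=\operatorname{sech}^2x$ and $\epsilon=1/N$, $N$ an integer.*

*Assumption (A3) holds for a hillock of any height, that is, for any real $w\ge0$ that is first nondecreasing and then nonincreasing.*

The proofs are in the Supplemental Material. They use (A3) only for $\operatorname{Re}\lambda\le\lambda_c(t)$, and $d=1+O(\|w\|_{L^1})$ in each $Q_p$. On a compact interval of positive times they therefore also cover every sufficiently weak $w$, whatever its shape.

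The two laws are very close at early times. The velocity (6) exceeds the velocity (2) by
$$
\frac{(2\lambda+u+\sqrt{2\rho})^2}{2q}. \tag{13}
$$
For a hump $\rho_0=1-x^2+O(x^3)$ we have $\rho=1-x^2+t^2$ and $u=-2xt$ up to cubic terms. Hence $u+\sqrt{2\rho}=\sqrt2\,(1-\frac{15}2t^2)+O(t^3)$ along (2), and the hypothesis of Theorem 2 holds. Put $-2\lambda=\sqrt2\,(1-m)$. To leading order,
$$
x_\lambda-X_{KS}=\sqrt2\int_0^t\left(m-\tfrac{15}2t'^2\right)^2dt'.
$$
The minimum is at $m=\frac52t^2$, which gives
$$
X(t)-X_{KS}(t)=5\sqrt2\,t^5+O(t^6). \tag{14}
$$
This high order of contact is consistent with the agreement reported in [10]. The examples below show that the difference later becomes substantial.

*3. Talanov's solution.* For $\rho_0=1-x^2$, $|x|\le1$, the flow is [14]
$$
\rho=\frac1f\Big(1-\frac{x^2}{f^2}\Big),\qquad u=-\frac{2x\sqrt{1-f}}{f^{3/2}},\qquad 2t=\sqrt{f(1-f)}+\arccos\sqrt f, \tag{15}
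$$
and it collapses at $t=\pi/4$. This profile is singular at its edges, so Theorems 1 and 2 do not cover it. What follows is an exact evaluation of the law (7).

Integrating the $\lambda$-derivative of (5), first along $x=0$ and then at fixed $t$, gives
$$
\theta_\lambda=-\lambda s-\sqrt{(1-f)(1+\lambda^2)}\,\cos s,\qquad
\sin s=\frac{x/\sqrt f+\lambda\sqrt{1-f}}{\sqrt{1+\lambda^2}} .
$$
Eliminating $\lambda$ from $\theta_\lambda=0$, we find the positions of the rays at a given time:
$$
x=\sqrt f\;\frac{s\sin s+(1-f)\cos s}{\sqrt{s^2-(1-f)\cos^2s}} . \tag{16}
$$
The condition $\partial x/\partial s=0$ is linear in $f$:
$$
1-f=\frac{s^3\cos s}{2s\cos s+(s^2+\cos^2s)\sin s}. \tag{17}
$$
Equations (15)–(17) give $X(t)$ in parametric form.

Substitution shows that $X^2-f^2$ has the sign of $(s^2-\cos^2s)(s+\sin s\cos s)$. The curve therefore reaches the edge of the pulse at the root $s_0$ of $s=\cos s$, where $f=(1+\sin s_0)/2\approx0.837$. At that point $2t=\frac12\cos s_0+\frac\pi4-\frac12s_0$, so
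$$
t=\pi/8,
$$
exactly half the collapse time. Equation (2) gives $f\approx0.745$ [10], that is, $t\approx0.482$, which is 23% later.

*4. Akhmanov-Sukhorukov-Khokhlov solution.* For $\rho_0=\operatorname{sech}^2x$ the flow is [15]
$$
\rho=(1+\xi^2)\delta^2,\quad u=-2\xi\eta,\quad t=\xi/\rho,\quad x=\operatorname{artanh}\eta+ut,\quad \delta=\sqrt{1-\eta^2}. \tag{18}
$$
We take for $\mathcal D$ the image of $0\le\xi\le\frac12$, $0\le\eta<1$. At fixed $t>0$, $\xi$ decreases and $x$ increases with $\eta$, so $\mathcal D$ has the required form, with $t_*=\infty$ and $\lambda_*=0$.

Put $L=\eta\lambda-\xi$ and $K=\xi\lambda+\eta$. Then
$$
R^2-L^2=\delta^2(1+\lambda^2),\qquad R^2+K^2=(1+\xi^2)(1+\lambda^2). \tag{19}
$$
The primitive of (5) is elementary:
$$
G=t\zeta R+\lambda\ln\frac{R+L}{\delta\lambda}-i\ln\frac{R+iK}{\sqrt{1+\xi^2}\,(\lambda+i)} . \tag{20}
$$
To check this, note that at fixed $\lambda$ the two logarithms have differentials $(\zeta\,d\eta/\delta^2-d\xi)/R$ and $i[d\eta+\zeta\,d\xi/(1+\xi^2)]/R$. The equations (9) of the front become
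$$
\theta_\lambda=2tR+\operatorname{artanh}\frac LR=0,\qquad
R\,\theta_{\lambda\lambda}=2t\zeta+\frac{K}{1+\lambda^2}=0. \tag{21}
$$
By Theorems 1–3, they give the front produced by any hillock for all $t>0$. The focusing moment $t=1/2$ plays no special role.

To find the behavior at large times, put $s=\operatorname{artanh}(L/R)$ for $\lambda<0$. By (19),
$$
\theta_\lambda=s-2t\delta\sqrt{1+\lambda^2}\,\cosh s . \tag{22}
$$
On every ray, therefore, $2t\delta\le\Lambda:=\max_s(s/\cosh s)\approx0.6627$. The maximum is attained at the point $s_*$ with $\sinh s_*=1/\Lambda$.

Conversely, fix $2t\delta<\Lambda$, let $t\to\infty$, and choose $\lambda<0$ so that $q=\delta/\Lambda$. Then $s\to s_*$ and $\theta_\lambda$ has a positive limit, so the point is ahead of the front. Hence on the front $2t\delta\to\Lambda$, $s\to s_*$ and $q/\sqrt\rho\to1/\Lambda$. Equations (18) and (6) now give
$$
X(t)=\ln\frac{4t}{\Lambda}-\frac{\Lambda^2}2+o(1),\qquad
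\frac{\dot X-u}{\sqrt\rho}\to\Lambda+\frac2\Lambda\approx3.68 . \tag{23}
$$
The velocity relative to the flow thus ends up 30% above the conjectured value $2\sqrt{2\rho}$. In (23) the limit $\epsilon\to0$ is taken first.

*5. Conclusion.* For the focusing NLS equation, under assumptions (A1)–(A3), the instability front is the envelope (7) of the rays issued from the disturbance. It does not depend on the shape or height of the disturbance, which enters the flow ahead only through the phase (12). The minimal group velocity rule gives a lower bound, and this bound is exact only if $u+\sqrt{2\rho}$ is constant along the path. We have not described the oscillations behind the front. The proof uses the Lax pair and does not extend as it stands to non-integrable equations.

---

## Supplemental Material

We use standard facts on Jost solutions, the small-norm theory of Riemann-Hilbert problems, and the parabolic-cylinder and Airy parametrices [19, 21]. Riemann-Hilbert matrices have determinant one. They are defined for $\operatorname{Im}\lambda>0$ and extended by $M(\lambda)=\sigma_2\overline{M(\bar\lambda)}\sigma_2$, so their jump on the real axis is $M_-^{-1}M_+=M_+^\dagger M_+$.

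*1. Jost solutions of a smooth background.*

**Lemma 2.** *Let $\psi_b=Ae^{iS/\epsilon}$. Suppose that on the half-lines $[x,\infty)$, locally uniformly in $\mathcal D$, the flow satisfies $u\in W^{2,\infty}$, $\sqrt\rho\in W^{2,1}$ with uniformly small tails, and*
$$
\|A-\sqrt\rho\|_{W^{2,1}}=O(\epsilon),\qquad \big\||A|^2-\rho\big\|_{L^1}=O(\epsilon^2).
$$
*Then (11) holds.*

*Proof.* Differentiation shows that
$$
G=\lambda x+\lambda^2t+\frac S2-\int_x^\infty(R-\zeta)\,dx'.
$$
Define $\tilde R,\tilde G$ by replacing $\rho$ with $|A|^2$, and put
$$
\tilde W=\sqrt{\frac{\zeta+\tilde R}{2\tilde R}}\left[I-\frac{i}{\zeta+\tilde R}\begin{pmatrix}0&A\\ \bar A&0\end{pmatrix}\right].
$$
The substitution $j_+=e^{iS\sigma_3/2\epsilon}\tilde Wv\,e^{i\tilde G/\epsilon}$ gives
$$
v_x=-\frac{2i\tilde R}{\epsilon}\operatorname{diag}(1,0)\,v-\tilde W^{-1}\tilde W_xv,\qquad v(+\infty)=e_2. \tag{S1}
$$
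In $Q_p$ we have $\operatorname{Im}\tilde R\ge0$ and $|\tilde R|\asymp|\zeta+\tilde R|\asymp|\lambda|$. The off-diagonal part of $\tilde W^{-1}\tilde W_x$ is $O(1/\lambda)$ in $W^{1,1}$. Its diagonal part is proportional to $\operatorname{Im}(\bar AA_x)$ and is $O(\epsilon/\lambda^2)$ in $L^1$.

The Volterra form of (S1) therefore has a uniformly bounded solution. One integration by parts gives $v_1=O(\epsilon/\lambda^2)$, and then $v_2=1+O(\epsilon/\lambda^2)$. Finally, $\tilde W-W$ and $(\tilde G-G)/\epsilon$ are $O(\epsilon)$. ∎

At $t=0$ this argument applies to every $\rho_0$, and to $j_-$ as well as $j_+$.

*Proof of Theorem 3(a).* Following [16], write $\psi_b=ge^{i\Theta/\epsilon}$ with complex $g$, where
$$
\Theta_t+\tfrac12\Theta_x^2=|g|^2,\qquad g_t+\Theta_xg_x+\tfrac12\Theta_{xx}g=\tfrac{i\epsilon}2g_{xx}.
$$
Take $(g,xg,\Theta_x)$ as unknowns, in the algebras with norms $\|e^{\sigma|k|}(1+|k|)\hat g(k)\|_{L^2}$. The free Schrödinger group is unitary in these spaces, and after conjugation by it the system is of first order. The abstract Cauchy-Kovalevskaya theorem [17] gives a bounded solution on a time interval independent of $\epsilon\in[-1,1]$.

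The first two $\epsilon$-derivatives solve linear systems of the same type and are bounded in a narrower strip. The symmetry $(g,\Theta,\epsilon)\mapsto(\bar g,\Theta,-\epsilon)$ makes $\Theta$ and $|g|^2$ even in $\epsilon$. Hence $A=ge^{i(\Theta-S)/\epsilon}$ satisfies the hypotheses of Lemma 2, the $L^1$ bounds coming from the $L^2$ bounds on $g$ and $xg$.

At $\epsilon=0$ we obtain an analytic flow with $\rho>0$ and $u=O(t_*)$. Take $x_-=0$ and $t_*$ small. Rays with $\lambda$ near $\lambda_*$ or $-\infty$ are much faster than the ray $\lambda=-1/\sqrt2$ in the region $\rho>\frac12$. So the minimum (7) is attained. ∎

*2. Scattering by the disturbance.*

*A hillock satisfies (A3).* We adapt the argument of [18]. Let $A=1+w$ and $\lambda=p+i\mu$, with $p<0$ and $\mu\ge0$. For a solution $(\Phi_1,\Phi_2)^T$ put
$$
I_+=\frac{|\Phi_1|^2}A+\frac{\operatorname{Im}\Phi_1\bar\Phi_2}p,\qquad
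I_-=\frac{|\Phi_2|^2}A-\frac{\operatorname{Im}\Phi_1\bar\Phi_2}p .
$$
Then
$$
I_+'=\Big(\frac{2\mu}A-\frac{A'}{A^2}\Big)|\Phi_1|^2,\qquad I_-'=-\Big(\frac{2\mu}A+\frac{A'}{A^2}\Big)|\Phi_2|^2 .
$$
At the top of the hillock, therefore, $0<I_++I_-\le I_+(+\infty)+I_-(-\infty)$.

If $d(\lambda)=0$, there is a solution proportional to $(1,m)^Te^{-iR_0y}$ on the left and to $(m,1)^Te^{iR_0y}$ on the right, where $m=-i/(\lambda+R_0)$. For $\mu>0$ both limits vanish. For $\mu=0$ they are positive multiples of $|m|^2-|m|/|p|<0$. Both cases contradict the inequality.

*The coefficient $r$ is not identically zero.* Let $\Phi$ be the matrix solution equal to $W_0e^{-iR_0y\sigma_3}$ for $y>b$. Then $\Phi e^{iR_0y\sigma_3}W_0^{-1}$ is a ratio of transfer matrices and is entire in $\lambda$. If $r\equiv0$, the columns of $\Phi$ are the left Jost solution divided by $d$ and the right Jost solution. The ratio then tends to $I$ at infinity in the closed upper half-plane, and by symmetry in the lower one. By Liouville's theorem it equals $I$, which forces $w\equiv0$.

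*Comparison of the scattering data.* Let $\Psi_b=(j_-/\det(j_-,j_+),\ j_+)$, and define $\Psi$ in the same way for $\psi$. At the point $(b\epsilon,0)$ their second columns coincide, so there
$$
\Psi=\Psi_b\begin{pmatrix}1&0\\ \varrho&1\end{pmatrix},\qquad \varrho=:r_\epsilon(\lambda)e^{-2iG_0/\epsilon}. \tag{S2}
$$
By Lemma 2 at $t=0$, $\Psi_b$ has no poles in $Q_p$, and for $|y|\le b$
$$
\Psi_b(\epsilon y,0)=(W_0+O(\epsilon))\,e^{-i(R_0y+G_0/\epsilon)\sigma_3}.
$$
The left Jost solutions of the two problems coincide at $y=-b$. On $|y|\le b$ we have $\psi=1+w+O(\epsilon)$, and after the factor $e^{-iR_0y}$ is removed, the Volterra equation has a bounded kernel. Also $d\to1$ at infinity, so $|d|$ is bounded below in $Q_p$ by (A3). It follows that $\Psi$ has no poles in $Q_p$ for small $\epsilon$, and that
$$
|r|\le Ce^{2b\operatorname{Im}\lambda},\qquad |r_\epsilon-r|\le C\epsilon\,e^{2b\operatorname{Im}\lambda}\qquad(\lambda\in Q_p). \tag{S3}
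$$

For real $\lambda$, $\varrho$ is the difference of the reflection coefficients of the two initial data. Apply (S1) to each of them on the whole line, in the variable $y$. Their sup norms and the $W^{1,1}$ norms of their $y$-derivatives are bounded uniformly in $\epsilon$. The same integration by parts then gives $v_1(-\infty)=O(\lambda^{-2})$. Hence
$$
|r_\epsilon|+|r|\le C\lambda^{-2}\qquad(\lambda\le p). \tag{S4}
$$

*3. Proof of Theorem 1.* Fix a point $(x,t)$ strictly ahead of a ray $p$, for example $p=\lambda_c(t)$. The same $p$ serves for all nearby points. We set up a Riemann-Hilbert problem for the *ratio* of the disturbed and undisturbed eigenfunctions. None of the many eigenvalues of the pulse appears in it.

*Step 1: the exact problem.* Let $\Phi,\Phi_b$ be the fundamental solutions of the two Lax pairs that equal $I$ at $(b\epsilon,0)$. The matrix $\mathsf A=\Phi\Phi_b^{-1}$ is entire in $\lambda$ and unitary for real $\lambda$. By (S2),
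$$
\Psi\Psi_b^{-1}=\mathsf A\mathsf T,\qquad \mathsf T=I+\varrho\,j_+\,(j_{+,2},\,-j_{+,1}). \tag{S5}
$$
Define $E=\mathsf A\mathsf T$ in $Q_p$ and $E=\mathsf A$ for $\operatorname{Re}\lambda>p$. Its jumps are $\mathsf T$ on the vertical half-line $\operatorname{Re}\lambda=p$, the mirror image of this jump below the axis, and $\mathsf T^\dagger\mathsf T$ on $(-\infty,p)$.

At fixed $\epsilon$ and for large $\lambda$ in the upper half-plane, $\Psi\Psi_b^{-1}=I+O(1/\lambda)$ and $\varrho=O(e^{2b\operatorname{Im}\lambda}/\lambda)$. Since $x+2pt>b\epsilon$, we get $\mathsf T=I+O(1/\lambda)$ for $\operatorname{Re}\lambda\ge p$. Thus $E\to I$ in all directions.

From now on we replace each of these matrices $M$ by $e^{-iS\sigma_3/2\epsilon}Me^{iS\sigma_3/2\epsilon}$. Then
$$
\psi-\psi_b=2ie^{iS/\epsilon}\lim_{\lambda\to\infty}\lambda E_{12}, \tag{S6}
$$
with the limit taken along $\arg\lambda=3\pi/4$.

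*Step 2: approximation of the jumps.* Let $\hat E$ solve the same problem with $\mathsf T$ replaced by
$$
\hat{\mathsf T}=W\begin{pmatrix}1&0\\ re^{2i\theta/\epsilon}&1\end{pmatrix}W^{-1}.
$$
By (11), (S3) and Lemma 1(i), $\mathsf T-\hat{\mathsf T}=O(\epsilon e^{-c\operatorname{Im}\lambda/\epsilon})$ on the vertical half-line. By (S4), it is $O(\min(\epsilon,\lambda^{-2}))$ on the real half-line. The jumps therefore differ by $O(\epsilon^{1/2})$ in $L^1\cap L^\infty$. We show next that $\hat E$ exists and is uniformly bounded. Then $E\hat E^{-1}$ solves a small-norm problem, and replacing $E$ by $\hat E$ in (S6) costs $O(\epsilon^{1/2})$.

*Step 3: steepest descent.* We have $\theta_\lambda<0$ on $(-\infty,\lambda_1)$. By Lemma 1, $\lambda_1$ is a simple zero of $\theta_\lambda$, and $\operatorname{Im}\theta>0$ above $(\lambda_1,p]$. Since $\hat{\mathsf T}$ is analytic in $Q_p$, we may move the lower part of the vertical half-line to the segment leaving $\lambda_1$ at the angle $\pi/4$. This removes the jump on $(\lambda_1,p)$.

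On $(-\infty,\lambda_1)$ we factor
$$
W^{-1}\hat{\mathsf T}^\dagger\hat{\mathsf T}W=
\begin{pmatrix}1&0\\ \frac{re^{2i\theta/\epsilon}}{1+|r|^2}&1\end{pmatrix}(1+|r|^2)^{\sigma_3}
\begin{pmatrix}1&\frac{\bar re^{-2i\theta/\epsilon}}{1+|r|^2}\\0&1\end{pmatrix}.
$$
Because $w$ has compact support, the coefficients continue to bounded analytic functions in a thin strip around this half-line. Move the last factor to a contour that leaves $\lambda_1$ at the angle $3\pi/4$ and then runs to $-\infty$ at a small fixed height, where $\operatorname{Im}\theta<0$. Move the first factor symmetrically.

Away from $\lambda_1$, all jumps are now exponentially close to $I$, except $W(1+|r|^2)^{\sigma_3}W^{-1}$ on $(-\infty,\lambda_1)$. The matrix
$$
\mathsf L=RW\sigma_3W^{-1}=\begin{pmatrix}\zeta&i\sqrt\rho\\-i\sqrt\rho&-\zeta\end{pmatrix}
$$
is entire. Hence the problem with this single jump is solved by
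$$
E^{\rm out}=e^{i\phi\sigma_3/2}e^{\beta\mathsf L},\qquad
\beta(\lambda)=\frac1{2\pi i}\int_{-\infty}^{\lambda_1}\frac{\ln(1+|r(z)|^2)}{R(z)(z-\lambda)}\,dz . \tag{S7}
$$
Since $R<0$ on the path of integration, $\beta\sim-i\phi/(2\lambda)$. So $E^{\rm out}\to I$ and
$$
2i\lambda E^{\rm out}_{12}\to\sqrt\rho\,(e^{i\phi}-1). \tag{S8}
$$

In a fixed small disc around $\lambda_1$, conjugation by the analytic matrix $W$ gives the usual focusing NLS problem at a nondegenerate real stationary point. Its parabolic-cylinder parametrix [19] is uniformly bounded and matches $E^{\rm out}$ on the circle up to $O(\epsilon^{1/2})$. Inside the disc it leaves jump errors $O(\epsilon^{1/2+1/(2n)}|\ln\epsilon|)$ in $L^n$, $n=1,2,\infty$.

Thus $\hat E$ exists, is bounded, and satisfies (S8) up to $O(\epsilon^{1/2})$. Together with (S6) and (11), this proves (12). ∎

The proof also shows that, for fixed $\lambda$ with $\operatorname{Im}\lambda>0$,
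$$
\mathsf A=O(1)\ \text{ if }\operatorname{Re}\lambda>p,\qquad
\mathsf A\mathsf T=O(1)\ \text{ if }\operatorname{Re}\lambda<p. \tag{S9}
$$

*4. Proof of Theorem 2.* The quantity (13) cannot vanish identically along a ray. If it did, that ray would solve (2) with $u+\sqrt{2\rho}=-2\lambda$ constant. By analyticity its zeros on each ray are isolated, and the comparison theorem for ordinary differential equations gives (i).

Likewise, $\lambda_c$ is not constant on any interval. Otherwise $\partial_\lambda x_\lambda(t)$ would vanish on that interval for one value of $\lambda$, and hence for all $t$. The variational equation of (6) would give $2q^2=\rho$ along that ray, so (13) would vanish on it.

To prove (ii), we find two points ahead of the front such that $\mathsf A$ is bounded at one and exponentially large at the other. A laminar flow cannot connect them, because of the following lemma.

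**Lemma 3.** *Fix $\lambda$ with $\operatorname{Re}\lambda<\lambda_*$ and $\operatorname{Im}\lambda>0$. Suppose that a solution of (1) is laminar near a compact arc of a level curve of $\operatorname{Im}\theta(\cdot,\cdot;\lambda)$. Then the transfer matrix of its Lax pair along the arc has norm $e^{o(1/\epsilon)}$.*

*Proof.* We first show that transfer matrices converge in the variables $(y,s)$. In these variables (10) reads
$$
\Phi_y=U\Phi,\qquad \Phi_s=(V_1\Phi)_y+V_2\Phi,
$$
where $V_1,V_2$ are polynomials in $\psi,\bar\psi$ without derivatives. Let $\Phi(0,0)=I$, and average $\Phi$ in $y$ against a narrow smooth bump. By the first equation, the average is comparable in norm to $\Phi$ on bounded $y$-intervals. The second equation and Gronwall's inequality then bound $\Phi$ on compact sets.

The two equations now make $\Phi$ uniformly Lipschitz in $y$ and Hölder in $s$. Every limit solves the Lax pair of the plane wave. Up to diagonal unitary factors, the limit is therefore
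$$
We^{-iR[y+(\lambda-u/2)s]\sigma_3}W^{-1}.
$$

When $(y,s)$ is tangent to the level curve, $R[y+(\lambda-u/2)s]$ is real, so this matrix has norm at most $C=\max\|W\|^2$. Divide the arc into pieces of duration at most $M\epsilon$. For small $\epsilon$ each piece contributes a factor at most $2C$, so the total norm is at most $(2C)^{O(1/(M\epsilon))}$. Since $M$ is arbitrary, the lemma follows. ∎

Suppose now that $\psi$ is laminar in $\mathcal N\cap\{x<X\}$ along some sequence. Shrink $\mathcal N$ so that (11) holds in it. Choose $t_1,t_2$ close to $t_0$, in either order, and a number $\lambda'$ with
$$
\lambda_c(t_1)<\lambda'<\lambda_c(t_2).
$$
Between these times the ray $\lambda'$ lies in $\mathcal N$. At $t_1$ and $t_2$ it is strictly ahead of the front, since the minimizer is unique.

Put $\lambda=\lambda'+i\mu$. As $\mu\to0$, $\mu^{-1}\operatorname{Im}\theta(\cdot,\cdot;\lambda)\to\theta_\lambda(\cdot,\cdot;\lambda')$ in $C^1$. So for small $\kappa>0$ and then small $\mu>0$, the level curve $\operatorname{Im}\theta=-\kappa\mu$ runs within $\mathcal N$ from a point $P_1$ at time $t_1$ to a point $P_2$ at time $t_2$, both ahead of the front.

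We choose $\mu$ so that $r(\lambda)\ne0$. We then adjust $\kappa$ so that the curve meets the front only finitely often. This is possible because almost every level set of the Lipschitz function $t\mapsto\operatorname{Im}\theta(X(t),t;\lambda)$ is finite.

Apply (S9) at $P_j$ with $p=\lambda_c(t_j)$. By (11), (S3) and (S5), $\|\mathsf T(P_2)\|\ge ce^{2\kappa\mu/\epsilon}$. As all determinants equal one, we obtain
$$
\|\mathsf A(P_1)\|\le C,\qquad \|\mathsf A(P_2)\|\ge ce^{2\kappa\mu/\epsilon}. \tag{S10}
$$

On the other hand, $\mathsf A(P_2)=\mathcal M\,\mathsf A(P_1)\mathcal M_b^{-1}$, where $\mathcal M,\mathcal M_b$ are the transfer matrices from $P_1$ to $P_2$. They do not depend on the path. Lemma 3 gives $\|\mathcal M_b\|=e^{o(1/\epsilon)}$.

For $\mathcal M$ we modify the path on a time interval of length $\Delta$ around each meeting with the front. There we follow a neighboring level curve lying ahead of the front, reached by segments of constant $t$ and length $O(\Delta)$. Since $U+U^\dagger=2\mu\sigma_3$, each such segment contributes at most $e^{O(\Delta)/\epsilon}$, whatever the potential. Lemma 3 applies to the remaining arcs, by Theorem 1 and our supposition. As $\Delta$ is arbitrary, $\|\mathcal M\|=e^{o(1/\epsilon)}$. This contradicts (S10). ∎

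*5. Proof of Theorem 3(b).*

*Step 1: assumption (A1).* Suppose that $\theta_\lambda\ge0$ at a point of $\mathcal D$ for some $\lambda<0$. By (22), (19) and $L^2\le(\xi^2+\eta^2)(1+\lambda^2)$,
$$
4t^2\delta^2\le\tanh^2s=\frac{L^2}{R^2}\le\frac{\xi^2+\eta^2}{1+\xi^2}.
$$
Since $\xi\le\frac12$, this gives $4\xi^2\le\frac54(\xi^2+\delta^2\eta^2)$, that is, $\xi^2\le\frac5{11}\delta^2\eta^2$. So for $t>0$ and $x\ge\inf_\lambda x_\lambda(t)$,
$$
0<2\xi^2<\delta^2\eta^2 . \tag{S11}
$$
In particular, no ray reaches $\xi=\frac12$ or $\eta=0$. Moreover,
$$
\theta_\lambda\big|_{\lambda=-0}=\operatorname{arsinh}(\xi/\delta)-2t\sqrt{\xi^2+\delta^2}<0, \tag{S12}
$$
because $2t\delta>\xi/\delta$. A minimizing sequence in (7) therefore cannot tend to $0$. It cannot tend to $-\infty$ either, since $x_\lambda>-2\lambda t$. This proves (A1).

For (A2) we use the steepest descent scheme of [21], with two interpolants of the norming constants as in [22]. The main task is to prove the sign inequalities for all $t$. Take a point on or ahead of a ray $p$. By Lemma 1(i) and the expansion of $\theta$ at infinity,
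$$
x+2pt>0,\qquad 2\operatorname{Im}\theta(p+i\mu)+\pi|p|\ge c(1+\mu)\quad(\mu\ge0). \tag{S13}
$$
Conditions (S11) and (S13) persist in a neighborhood of the point, and we use nothing else.

*Step 2: the phase.* Cut the upper half-plane along an arc from $0$ to $\alpha$ in the first quadrant. By (19), $R+L$ and $R+iK$ could vanish only at $\lambda=i$, and there $R=L=iK\neq0$. So (20) is analytic off the cut and real on the real axis, and $G=\lambda x+\lambda^2t+S/2+O(1/\lambda)$.

Let
$$
\chi=\lambda\ln\frac{i\sqrt{1+\lambda^2}}{\lambda}+\arctan\lambda,
$$
analytic off $i[1,\infty)$ and imaginary on $(0,i)$. Put
$$
h=G-\chi=t\zeta R+\lambda\ln\frac{R+L}{i\delta\sqrt{1+\lambda^2}}-i\ln\frac{R+iK}{i\sqrt{1+\xi^2}\sqrt{1+\lambda^2}} .
$$
Then $\operatorname{Im}h=\operatorname{Im}\theta-\frac\pi2|\operatorname{Re}\lambda|$. For $\operatorname{Re}\lambda\ge\operatorname{Re}\alpha$ and $R$ in the first quadrant, the numerators and denominators lie in the upper half-plane. With (19), this shows that both logarithms vanish at $\alpha$ and are odd in $R$. Hence $h_++h_-=0$ on the cut. Also $h\sim C(\lambda-\alpha)^{3/2}$, where $C\ne0$ because $2t+1/L(\alpha)$ is not real.

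*Step 3: the signs.* Let $\Sigma$ be the vertical half-line above $\alpha$. We claim that the cut can be chosen as an arc $B$ with $\operatorname{Im}h<0$ on both sides of it, and that $\operatorname{Im}h>0$ on $\Sigma$.

Cut temporarily along $\Sigma$ instead, keeping $R>0$ on the positive axis. Consider the harmonic function $H=\operatorname{Im}h$ in the first quadrant slit along $\Sigma$, and write $\mu=\operatorname{Im}\lambda$. Its boundary values are as follows.

- On the positive axis, $H=-\pi\lambda/2<0$.
- On the right bank of $\Sigma$, $R\in i\mathbb R_+$ and $\operatorname{Im}L>0$. So $\partial_\mu H=\frac12\ln|(R+L)/(R-L)|>0$ and $H>0$. On the left bank, $H<0$.
- On the imaginary axis, $H=-\varphi(\mu)$, where $\varphi(\mu)$ is the limit of $\operatorname{Im}\theta$ from the second quadrant.

The function $\varphi$ has exactly one positive zero. Indeed, $\varphi(0)=0$, and $\varphi'(0)<0$ by (S12). For $0<\mu<1$, Eq. (21) gives
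$$
\varphi''=-2t\operatorname{Im}\frac{\zeta}{R}-\frac1{1-\mu^2}\operatorname{Im}\frac KR>0 .
$$
Here $\operatorname{Im}(\zeta/R)\le0$ by (8), while $K$ lies in the first quadrant and $R$ in the second.

For $\mu>1$, the identity $L^2=R^2+\delta^2(\mu^2-1)$ gives $|\operatorname{Re}R|\le|\operatorname{Re}L|=\xi$, as in (8). Also $(\operatorname{Im}R)^2\ge\mu^2-\rho\ge\mu^2-1$, since $\rho\le1$ by (S11). Therefore
$$
\varphi'=2t\operatorname{Re}R+\ln\frac{|R+L|}{\delta\sqrt{\mu^2-1}}\ge-2t\xi+\ln\frac{1+\eta}\delta>\eta-\eta^2>0 .
$$
So $\varphi$ is first negative and then positive.

Close the slit quadrant by a distant vertical side and a high horizontal top. There $h=t\lambda^2+(x-i\pi/2)\lambda+O(1)$ to the right of $\Sigma$, with the opposite sign to the left. So $H$ has just one more boundary zero, on the vertical side.

Apart from $\alpha$, the boundary thus carries three zeros: this one, the origin, and one on the imaginary axis. Three arcs of $H=0$ leave $\alpha$. By the maximum principle they form no loops and end at distinct boundary zeros. They cannot branch, since no further endpoints are available. The middle arc $B$ therefore ends at the origin, with $H<0$ on its right and $H>0$ on its left. Moving the cut to $B$ reverses the sign on the left, which proves the claim.

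*Step 4: removal of the poles.* By [20], $\psi_b$ is reflectionless, with eigenvalues $z_n=i\epsilon(n+\frac12)$, $0\le n<N$, and
$$
a_N:=\det(j_-,j_+)=\prod_n\frac{\lambda-z_n}{\lambda+z_n},\qquad j_-(z_n)=(-1)^{N-n}j_+(z_n).
$$
Both functions $\gamma_\pm=\pm i(-1)^Ne^{\mp\pi\lambda/\epsilon}$ interpolate these constants. So $F_\pm=(j_--\gamma_\pm j_+)/a_N$ have no poles in the upper half-plane. Define
$$
Y=e^{-iS\sigma_3/2\epsilon}\,(F,\ j_+)\,e^{iG\sigma_3/\epsilon}.
$$
Here $F=j_-/a_N$ for $\operatorname{Re}\lambda<p$, $F=F_-$ between this line and $B\cup\Sigma$, and $F=F_+$ to the right of $B\cup\Sigma$. By (S13), $Y\to I$ at infinity.

The jump on $\Sigma$, oriented upward, is lower triangular with the entry
$$
\tau=\frac{\gamma_+-\gamma_-}{a_N}\,e^{2iG/\epsilon}=i\varkappa^2e^{2ih/\epsilon},
$$
where the reflection formula for the Gamma function gives
$$
\varkappa^{-2}=\frac{\Gamma(\frac12-iN\lambda)^2\,\Gamma(\frac12+N+iN\lambda)}{2\pi\,\Gamma(\frac12+N-iN\lambda)}\,e^{-2iN\chi}.
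$$
The function $\varkappa$ is analytic and nonzero off $i[1,\infty)$ and is continuous up to the real axis. By Stirling's formula, $\varkappa=1+O(\epsilon)$ at any fixed distance from $\{0\}\cup i[1,\infty)$. The jump on $\operatorname{Re}\lambda=p$ has an entry of size $\exp[-(2\operatorname{Im}\theta+\pi|p|)/\epsilon]$, which is exponentially small by (S13).

*Step 5: the lens.* Open a thin lens around $B$, with sides running from $\alpha$ to two real points on either side of the origin. Multiply $Y$ on the right by
$$
\begin{pmatrix}1&\pm1/\tau\\0&1\end{pmatrix}\varkappa^{-\sigma_3}
$$
in its right ($+$) and left ($-$) halves. The jumps are now as follows.

- On $B$ the jump is exactly $i\sigma_1$, which is also the jump of $W$ cut along $B\cup\bar B$.
- On $\Sigma$ and on the sides of the lens it is $I+O(\epsilon)$ away from $\alpha$, by Step 3.
- On the real axis outside the lens it is $I+O(e^{-\pi|\lambda|/\epsilon})$, because $(j_-/a_N,\ j_+)$ is unitary there.
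- On the real axis inside the lens there is no jump. The columns of $Y$ are multiples of $F_+$ and $F_-$, up to a common unitary factor, and these are orthogonal because $\bar\gamma_+\gamma_-=-1$. The first column has norm one because $|\varkappa|^2=1+e^{-2\pi|\lambda|/\epsilon}$. Hence $Y\in SU(2)$ there, and the origin is a removable singularity of $YW^{-1}$.

In fixed discs around $\alpha$ and $\bar\alpha$ we have $h\sim C(\lambda-\alpha)^{3/2}$ and its mirror image. After removal of the analytic factor $\varkappa^{\sigma_3}$, the local problem is the standard Airy problem, whose parametrix matches $W$ up to $O(\epsilon)$ [21].

The small-norm theorem now gives
$$
Y=\Big(I+O\big(\epsilon/(1+|\lambda|)\big)\Big)W
$$
outside the discs. The estimate holds up to the contours, since the jumps are analytic. The lens can be taken disjoint from any given quadrant $Q_{p'}$, $p'<0$. The second column of $Y$ then gives the formula for $j_+$ in (11), and the limit of $2i\lambda Y_{12}$ gives the formula for $\psi_b$. This proves (A2). ∎
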